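\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\AVR}{{\rm AVR}}
\newcommand{\ito}{\rightsquigarrow}

\begin{document}

\title[A short proof of the Maz'ya--Shaposhnikova formula]{A short proof of the Maz'ya--Shaposhnikova formula in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
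We deduce the generalized Maz'ya--Shaposhnikova formula of Han and Pinamonti from one pointwise inequality and dominated convergence. The long-range interactions are not divided into regions, and the function is not approximated. The argument also gives, under a weaker tail condition, the later version for non-radial mollifiers due to Han, Pinamonti, Xu and Zambanini. Two examples show why the hypotheses of the original statement have to be adjusted.
\end{abstract}

\maketitle

\section{Introduction}

The two endpoints of the fractional Sobolev scale were described by Bourgain, Brezis and Mironescu \cite{BBM}, for $s\uparrow1$, and by Maz'ya and Shaposhnikova \cite{MS}, for $s\downarrow0$. The second result says that, for $p\ge1$ and $u\in\bigcup_{0<s<1}W^{s,p}(\R^N)$,
\begin{equation}\label{MS}
\lim_{s\downarrow0}\,s\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,\d x\,\d y=\frac{2|S^{N-1}|}{p}\|u\|_{L^p}^p. \tag{MS}
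\end{equation}
Ludwig \cite{Ludwig} extended it to arbitrary norms. Han and Pinamonti \cite[Theorem 2.2]{HP} replaced $\R^N$ by a metric measure space, and the fractional kernels by radial mollifiers $\rho_n$ that send a mass $L$ to infinity. Their formula is
\begin{equation}\label{GMS}
\lim_{n\to\infty}\int_X\int_X|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\,\d\mm(y)=2L\|u\|_{L^p}^p. \tag{GMS}
\end{equation}
With Xu and Zambanini they later published a version for symmetric mollifiers with uniformly bounded tails \cite[Theorem 2.2]{HPXZ}; see also \cite{Han}.

The closest earlier proofs follow two routes. In \cite{HP,HPXZ} the distant pairs $(x,y)$ are divided into regions according to the ratio $\d(y,x_0)/\d(x,x_0)$, and three integrals are estimated separately. The second route, which is shorter, proves the formula for functions of bounded support and extends it by approximation and an $L^p$ stability estimate. It is taken by Davoli, Di Fratta, Giorgio and Pinamonti \cite{DDGP} in $\R^N$, and by Gao, Yu and Zhang \cite{GYZ} for fractional kernels on metric spaces. Its simplest form known to us is Pinamonti's proof of his decoupling theorem on proper spaces \cite[Section 2]{P}.

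Here we use neither regions nor approximation. The point is that
\[
|u(x)-u(y)|\qquad\text{and}\qquad\big(|u(x)|^p+|u(y)|^p\big)^{1/p}
\]
differ by at most twice the \emph{smaller} of $|u(x)|$ and $|u(y)|$. Integrating this fact gives the two-sided estimate \eqref{key} for $u$ itself, and dominated convergence finishes the proof of Theorem \ref{main}. The pointwise comparison is in the spirit of the Brezis--Lieb lemma \cite{BL}. The separation of short and long distances, the short-range estimate \eqref{short}, and the use of Minkowski's inequality and of a base point are already in \cite{HP}. The language of marginals is that of \cite{P}.

Theorem \ref{main} contains \cite[Theorem 2.2]{HPXZ} in full. The statement printed in \cite{HP} needs two comments.
\begin{itemize}
\item It assumes that $\rho_n/\rho_m$ is monotone at large distances, while its proof uses this at all distances. Without that correction the statement is false (Example \ref{ex1}). With it, and with no other change, it is part of Corollary \ref{radial}.
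\item It assumes that $\rho_n$ decreases with $n$ at large distances. Read literally, this forces $L=0$ and so excludes \eqref{MS}. If it is relaxed to admit the fractional kernels, some control of the tails must be added (Example \ref{ex2}). We use an integrability condition which is weaker than the bound added in \cite{HPXZ}.
\end{itemize}

\medskip
\noindent{\bf Plan of the paper.}

Subsection \ref{general} contains the whole proof. Subsection \ref{appl} specializes the formula to fractional kernels, where the constant is given by the asymptotic volume ratio. The two counterexamples are in Subsection \ref{sharp}.

\section{Main results}
\subsection{General theory}\label{general}

Let $(X,\d)$ be a separable metric space with a locally finite, hence $\sigma$-finite, Borel measure $\mm$, and let $1\le p<\infty$. Balls are open, and $B_R^c(x):=X\setminus B_R(x)$. Mollifiers are non-negative symmetric measurable functions $\rho_n$, $n\in\N$, on $\{(x,y):x\ne y\}$. Their tails are
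\[
T_{n,R}(x):=\int_{B_R^c(x)}\rho_n(x,y)\,\d\mm(y).
\]
For $u\in L^p(X,\mm)$ we write
\[
\E_n^p(u):=\iint_{x\ne y}|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\,\d\mm(y)=I_{n,R}+J_{n,R},
\]
where $I_{n,R}$ is the integral over $\{0<\d(x,y)<R\}$ and $J_{n,R}$ is the integral over $\{\d(x,y)\ge R\}$.

As in \cite{HP}, we send first $n$ and then $R$ to infinity. Integer values of $R$ suffice. We write
\[
c_{n,R}\ito c\qquad\text{if}\qquad\lim_{R\to\infty}\limsup_{n\to\infty}|c_{n,R}-c|=0.
\]
This convergence respects sums and continuous functions. The dominated convergence theorem holds for it, by two applications of the reverse Fatou lemma.

\begin{assumption}\label{ass}
The mollifiers and the function $u\in L^p(X,\mm)$ satisfy:
\begin{itemize}
\item[1)] for some $L\in[0,\infty)$, we have $T_{n,R}(x)\ito L$ for $\mm$-a.e.\ $x$;
\item[2)] for some $n_0$ and $R_0$, the function $g:=|u|^p\sup_{n\ge n_0}T_{n,R_0}$ is integrable.
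\end{itemize}
\end{assumption}

If the tails are uniformly bounded for one radius, then 2) holds for every $u\in L^p$.

\begin{theorem}[Generalized Maz'ya--Shaposhnikova formula]\label{main}
Under Assumption \ref{ass},
\begin{equation}\label{far}
J_{n,R}\ito2L\|u\|_{L^p}^p.
\end{equation}
Consequently \eqref{GMS} holds if and only if
\begin{equation}\label{near}
\lim_{n\to\infty}I_{n,R}=0\qquad\text{for every }R>0.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x_0\in X$, and let $n\ge n_0$ and $R\ge R_0$. Let $\mu$ be the measure $\rho_n\,\mm\otimes\mm$ restricted to $\{\d(x,y)\ge R\}$. By symmetry, both marginals of $\mu$ equal $T_{n,R}\,\mm$.

Put $a=|u(x)|$ and $b=|u(y)|$. The numbers $|u(x)-u(y)|$ and $(a^p+b^p)^{1/p}$ both lie between $|a-b|$ and $a+b$, so
\begin{equation}\label{point}
\Big|\,|u(x)-u(y)|-(a^p+b^p)^{1/p}\Big|\le2\min\{a,b\}.
\end{equation}
If $\d(x,y)\ge R$, at least one of $x,y$ lies in $D:=B^c_{R/2}(x_0)$, and thus $\min\{a,b\}^p\le a^p\chi_D(x)+b^p\chi_D(y)$. Minkowski's inequality in $L^p(\mu)$ therefore turns \eqref{point} into
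\begin{equation}\label{key}
\bigg|J_{n,R}^{1/p}-\Big(2\int_X|u|^pT_{n,R}\,\d\mm\Big)^{\frac1p}\bigg|\le2\Big(2\int_{B^c_{R/2}(x_0)}|u|^pT_{n,R}\,\d\mm\Big)^{\frac1p}.
\end{equation}
Both integrands are at most $g$. By dominated convergence, the integral on the left $\ito L\|u\|_{L^p}^p$ and the integral on the right $\ito0$. This is \eqref{far}.

Since $\E_n^p(u)=I_{n,R}+J_{n,R}$, formula \eqref{GMS} is now equivalent to $I_{n,R}\ito0$. This is the same as \eqref{near}, because $I_{n,R}$ is non-negative and non-decreasing in $R$.
\end{proof}

The three hypotheses of \cite[Theorem 2.2]{HPXZ} are Assumption \ref{ass}-1) at every point, condition \eqref{near}, and the bound $\sup_{n,x}T_{n,R}(x)<\infty$ for large $R$. That theorem is therefore a special case of Theorem \ref{main}.

We turn to the setting of \cite[Assumption 2.1]{HP}. There $\rho_n(x,y)=\tilde\rho_n(\d(x,y))$ with $\tilde\rho_n>0$, and for some $r_0,r_1>0$:
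\begin{itemize}
\item[(H1)] $\lim_n\tilde\rho_n(r)=0$ for $r>r_1$;
\item[(H2)] $\tilde\rho_n/\tilde\rho_m$ is non-decreasing on $(r_0,\infty)$ whenever $n>m$;
\item[(H3)] $\lim_R\lim_nT_{n,R}(x)=L\in[0,\infty)$ for every $x$;
\item[(M)] $n\mapsto\tilde\rho_n(r)$ is non-increasing for $r>r_1$.
\end{itemize}
Continuity and monotonicity in $r$ are also assumed there, but we do not need them.

\begin{corollary}\label{radial}
Assume {\rm(H1)} and {\rm(H3)}, and let $u\in L^p(X,\mm)$ satisfy $\E_m^p(u)<\infty$ for some $m$. Suppose that either Assumption \ref{ass}-2) or {\rm(M)} holds. Then \eqref{GMS} is equivalent to \eqref{near}, and both are true if {\rm(H2)} holds with $r_0=0$. Under {\rm(M)}, necessarily $L=0$.
\end{corollary}

\begin{proof}
If (H2) holds with $r_0=0$, then for $n>m$ and $R>r_1$
\begin{equation}\label{short}
I_{n,R}\le\frac{\tilde\rho_n(R)}{\tilde\rho_m(R)}\,\E_m^p(u),
\end{equation}
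and (H1) gives \eqref{near}. Under Assumption \ref{ass}-2), the equivalence is Theorem \ref{main}.

Under (M), we have $\rho_n\downarrow0$ on $\{\d(x,y)>r_1\}$. By (H3), $T_{n,R}(x)$ is finite for some $n$ when $R$ is large. Dominated convergence then gives $\lim_nT_{n,R}(x)=0$, so $L=0$. In the same way, $J_{m,R}<\infty$ gives $\lim_nJ_{n,R}=0$ for $R>r_1$. So \eqref{far} holds, and the equivalence follows as before.
\end{proof}

\begin{remark}
Inequality \eqref{point} uses only the triangle inequality in the target, so it also gives the sufficiency part of the decoupling theorem of \cite{P}. Let $\Pi_n$ be measures on $X\times X$ whose two marginals add up to $\gamma_n\mm$, where $\gamma_n\le C$ and $\gamma_n\to\gamma$ weakly-$*$ in $L^\infty$. Suppose that $\Pi_n(K\times K)\to0$ for bounded Borel sets $K$. Let $u$ be a Borel map into a metric space $(Y,\d_Y)$ with $f:=\d_Y(u,y_0)^p\in L^1$ for some $y_0\in Y$. For $K=B_R(x_0)\cap\{f\le R\}$, the argument for \eqref{key} gives
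\begin{multline*}
\bigg|\Big(\int\d_Y(u(x),u(y))^p\,\d\Pi_n\Big)^{\frac1p}-\Big(\int_Xf\gamma_n\,\d\mm\Big)^{\frac1p}\bigg|\\
\le2\Big(R\,\Pi_n(K\times K)+C\int_{X\setminus K}f\,\d\mm\Big)^{\frac1p}\ito0.
\end{multline*}
Hence $\int\d_Y(u(x),u(y))^p\,\d\Pi_n\to\int_Xf\gamma\,\d\mm$.
\end{remark}

\subsection{Applications and Examples}\label{appl}

Suppose that, for some $N>0$ and $x_0\in X$, the asymptotic volume ratio
\[
\AVR:=\lim_{r\to\infty}\frac{\mm(B_r(x_0))}{r^N}
\]
exists and is finite. The inclusions $B_r(x)\subset B_{r+\d(x,y)}(y)$ show that the limit is the same for every centre, and that
\begin{equation}\label{theta}
\Theta(x):=\sup_{r\ge1}\frac{\mm(B_r(x))}{r^N}\le\big(1+\d(x,x_0)\big)^N\Theta(x_0)<\infty.
\end{equation}
Set
\[
[u]_s^p:=\iint_{x\ne y}\frac{|u(x)-u(y)|^p}{\d(x,y)^{N+sp}}\,\d\mm(x)\,\d\mm(y).
\]
The next result is \cite[Theorem 2.7]{HP} with an added integrability condition, which cannot be omitted by Example \ref{ex2}. For bounded $\Theta$ it is known \cite{HPXZ,GYZ}, and the computation of the tails is the one made in those papers.

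\begin{theorem}\label{avr}
Let $u\in L^p(X,\mm)$ satisfy $[u]_\tau<\infty$ for some $\tau\in(0,1)$, and $\int_X|u|^p\Theta\,\d\mm<\infty$. Then
\[
\lim_{s\downarrow0}s[u]_s^p=\frac{2N}{p}\AVR\,\|u\|_{L^p}^p.
\]
\end{theorem}

\begin{proof}
Let $s=s_n\in(0,\tau]$ tend to $0$, and take $\rho_n=s\,\d^{-N-sp}$. Then $I_{n,R}\le sR^{(\tau-s)p}[u]_\tau^p$, which gives \eqref{near}. Since $t^{-N-sp}=(N+sp)\int_t^\infty r^{-N-sp-1}\,\d r$, Tonelli's theorem gives, for $R\ge1$,
\[
T_{n,R}(x)=\frac{N+sp}{p}\int_1^\infty\frac{\mm\big(B_r(x)\setminus B_R(x)\big)}{r^N}\,\frac{sp\,\d r}{r^{1+sp}}.
\]
The first factor under the integral is at most $\Theta(x)$ and tends to $\AVR$ as $r\to\infty$. The second is a probability measure on $[1,\infty)$ whose mass on each bounded interval vanishes as $s\to0$. Hence $\lim_nT_{n,R}(x)=\frac Np\AVR$ and $T_{n,1}\le\frac{N+p}{p}\Theta$, and Theorem \ref{main} applies.
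\end{proof}

\begin{example}
The condition $\int_X|u|^p\Theta\,\d\mm<\infty$ is automatic in the following cases.
\begin{itemize}
\item[1)] {\bf Finite dimensional normed spaces and Carnot groups.} Here $\mm(B_r(x))=cr^N$, with $N$ the (homogeneous) dimension, so $\Theta\equiv\AVR=c$. This includes \eqref{MS} and its anisotropic version \cite{Ludwig}.
\item[2)] {\bf Complete Riemannian $N$-manifolds with ${\rm Ric}\ge0$.} By the Bishop--Gromov theorem, $\mm(B_r(x))/r^N$ is non-increasing in $r$ and at most the volume of the Euclidean unit ball. So $\AVR$ exists and $\Theta$ is bounded.
\item[3)] {\bf Functions of bounded support}, on any space with finite $\AVR$. This follows from \eqref{theta}, with no uniform volume bound.
\end{itemize}
\end{example}

\subsection{Sharpness results}\label{sharp}

The first example shows that (H2) with $r_0>0$ does not imply \eqref{near}. Thus \cite[Theorem 2.2]{HP} is false as printed.

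\begin{example}\label{ex1}
On $\R$ with Lebesgue measure, let
\[
\tilde\rho_n(r)=(1-r)^++\frac{e^{-r}}n.
\]
These functions are positive, continuous, decreasing and integrable. They satisfy (H1)--(H3) and (M) with $r_0=r_1=1$ and $L=0$. However, for $u=\chi_{[0,1]}$ and every $n$,
\[
\infty>\E_n^p(u)\ge\int_{-1}^12|h|(1-|h|)\,\d h=\frac23.
\]
\end{example}

For fractional kernels, what is checked in \cite[Lemma 2.5]{HP} is that $\tilde\rho_n(r)$ decreases from some index on, and this index depends on $r$. The second example shows that this weaker form of (M) cannot replace Assumption \ref{ass}-2), even when $r_0=0$.

\begin{example}\label{ex2}
Let $X=[0,\infty)$ with the Euclidean distance and $\d\mm=x\,\d x$, so that $N=2$ and $\AVR=\frac12$. Fix $p>1$ and $0<\tau<1-\frac1p$. We construct $u\in L^p(X,\mm)$ such that
\[
[u]_\tau<\infty,\qquad[u]_s=\infty\quad\text{for all }s\in(0,\tau).
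\]
Let $\varphi(t)=(1-|t|)^+$. For $k\ge1$ put $\ell_k=2^{k^2}$, $x_k=2\ell_k^p$ and
\[
u_k(x)=2^{-k}x_k^{-2/p}\ell_k^{\tau}\,\varphi\Big(\frac{x-x_k}{\ell_k}\Big),\qquad u=\sum_{k\ge1}u_k.
\]
The support $A_k$ of $u_k$ has measure $2\ell_kx_k$ and lies in $[x_k/2,3x_k/2]$. Since $x_{k+1}\ge8x_k$, the supports are disjoint. As $1+\tau p<p$, we have $\|u_k\|_{L^p}^p\le2^{-kp}\ell_k^{1+\tau p-p}\le2^{-kp}$, so $u\in L^p$.

Substitute $x=x_k+\ell_k\xi$ and $y=x_k+\ell_k\eta$. Then $x\le x_k(1+|\xi|)$ and $y\le x_k(1+|\eta|)$, so
\[
[u_k]_\tau^p\le2^{-kp}\iint_{\R^2}\frac{|\varphi(\xi)-\varphi(\eta)|^p}{|\xi-\eta|^{2+\tau p}}(1+|\xi|)(1+|\eta|)\,\d\xi\,\d\eta.
\]
The integrand vanishes unless one of the variables lies in $[-1,1]$. It is integrable near the diagonal because $p-2-\tau p>-1$, and at infinity because $\tau>0$. Hence $[u]_\tau\le\sum_k[u_k]_\tau<\infty$. For $s<\tau$, the same substitution on $A_k\times A_k$ gives
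\[
[u]_s^p\ge\frac14\,2^{-kp}\ell_k^{(\tau-s)p}\iint_{[-1,1]^2}\frac{|\varphi(\xi)-\varphi(\eta)|^p}{|\xi-\eta|^{2+sp}}\,\d\xi\,\d\eta,
\]
and the right-hand side tends to infinity with $k$.

Now take $s_n=\tau/n$ and $\tilde\rho_n(r)=s_nr^{-2-s_np}$. For each $r$, this sequence eventually decreases to $0$. Condition (H2) holds with $r_0=0$, and (H3) holds with $L=1/p$ by the computation of the tails in the proof of Theorem \ref{avr}. Yet $\E_1^p(u)<\infty$, while $\E_n^p(u)=\infty$ for all $n\ge2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBM}
J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BL}
H.~Brezis and E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

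\bibitem{DDGP}
E.~Davoli, G.~Di Fratta, R.~Giorgio and A.~Pinamonti, Necessary and sufficient conditions for the Maz'ya--Shaposhnikova formula in (fractional) Sobolev spaces, arXiv:2509.23226, 2025.

\bibitem{GYZ}
J.~Gao, Z.~Yu and J.~Zhang, A geometric characterization of the Maz'ya--Shaposhnikova limit on metric measure spaces, arXiv:2609.26666, 2026.

\bibitem{Han}
B.-X.~Han, On the asymptotic behaviour of the fractional Sobolev seminorms: a geometric approach, \emph{J. Funct. Anal.} 287 (2024), 110608.

\bibitem{HP}
B.-X.~Han and A.~Pinamonti, On the asymptotic behaviour of the fractional Sobolev seminorms in metric measure spaces: asymptotic volume ratio, volume entropy and rigidity, arXiv:2108.06996, 2021.

\bibitem{HPXZ}
B.-X.~Han, A.~Pinamonti, Z.~Xu and K.~Zambanini, Maz'ya--Shaposhnikova meet Bishop--Gromov, \emph{Potential Anal.} 63 (2025), 513--529; arXiv:2402.11174.

\bibitem{Ludwig}
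M.~Ludwig, Anisotropic fractional Sobolev norms, \emph{Adv. Math.} 252 (2014), 150--157.

\bibitem{MS}
V.~Maz'ya and T.~Shaposhnikova, On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces, \emph{J. Funct. Anal.} 195 (2002), 230--238.

\bibitem{P}
A.~Pinamonti, Decoupling and tail laws for small-order metric-valued nonlocal energies: a structural view of the Maz'ya--Shaposhnikova formula, arXiv:2610.01958, 2026.

\end{thebibliography}

\end{document}
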